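# Optimal secure summation in an entanglement access network

Claude

*Autonomous unpublished manuscript*

**Abstract.** An entanglement access network delivers Bell pairs between two groups of $m$ users. We determine how many pairs it must spend per bit of a secure sum, for every number $t$ of colluding users and over all protocols built from local quantum operations and public communication. The cost is $m$ for $t\le1$, it is $\min\{2m-1,\ m(2m-t-1)/[2(m-t)]\}$ for $1\le t<m$, and it is $2m-1$ for $t\ge m$. Until about a third of the users collude, the optimum is reached by a new code of local commuting measurements, which for $t\ge1$ needs at most half as many pairs as any protocol based on pairwise keys. The same code gives the one-round capacity of every Bell-pair network under every collusion pattern. It also shows that, with untrusted relays and one dishonest user, the capacity of every such network is its minimum cut.

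---

Entangled pairs are the scarce resource of a quantum network, so a cryptographic protocol should be judged by how many it consumes. Chang *et al.* [1] built an access network in which one source serves $8\times8$ users through optical switches, and used it to add private numbers. Their users convert entanglement into keys around a ring and mask their inputs with these keys. With $n$ users this takes $n$ key bits per bit of the sum, and it is assumed that the users do not collude. We find the least possible consumption of entanglement in this architecture at every level of collusion, together with protocols that attain it.

Secure summation is a basic task of multi-party computation [2], and three ways of performing it with entanglement are known. The first uses pairwise keys, for which Zhao and Sun found the optimal key size when every pair of users shares a key of the same length [3]. The second measures Greenberger–Horne–Zeilinger (GHZ) states. Hayashi and Koshiba showed how to verify this method in the presence of colluders [4]. It needs one GHZ state per bit, and recent work shows that Bell pairs yield GHZ states at exactly the spanning-tree packing rate [5], that is, at $n-1$ pairs each. The third passes the sum around a ring by Bell measurements [6], but two non-adjacent colluders can cut such a ring. Superdense-coding gains for sums are also known in a different problem, where entangled senders transmit qudits to a receiver [7].

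Here we construct a code that extends the Bell-measurement ring to any graph and makes it resistant to collusion. We then prove a lower bound that allows quantum memory and any number of rounds. On the access network the bound is met, for every $t$, by either the new code or the GHZ method. The results are theoretical and assume that each honest user trusts its own devices.

The network has two sides $A$ and $B$ with $m\ge2$ users each, and $n=2m$. The source can deliver a Bell pair to any user of $A$ together with any user of $B$, and the switch settings may depend on earlier announcements. Local quantum operations and authenticated public broadcast are free. User $i$ holds an input $x_i\in\mathbb Z_p^L$ of $R=L\log p$ bits, where $p$ is a fixed prime and logarithms are binary. Integer sums are covered by taking $p$ larger than the total. A protocol has error $\varepsilon$ if two conditions hold.

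*Correctness.*—If everyone follows the protocol, the public transcript gives $\sum_i x_i$ with probability at least $1-\varepsilon$.

*Privacy.*—Let $T$ be an allowed coalition, possibly empty, using any quantum strategy, and let $H$ be the set of remaining users. Two lists of inputs for $H$ with the same sum lead to joint states of $T$ and the transcript that are within trace distance $\varepsilon$.

Let $c(t)$ be the least asymptotic value of $N/R$, as $R\to\infty$ and $\varepsilon\to0$, when at most $N$ Bell pairs are used and every coalition of at most $t$ users is allowed.

**Theorem 1.** *For the $m\times m$ access network, $c(0)=m$, $c(t)=2m-1$ for $t\ge m$, and*

$$
c(t)=\min\left\{\frac{m(2m-t-1)}{2(m-t)},\ 2m-1\right\},\qquad 1\le t<m. \tag{1}
$$

The first term is the smaller one exactly when $t<n(n-1)/(3n-4)$.

We describe the code for a general multigraph $G$, whose vertices are users and whose edges are entangled pairs. Let $\lambda(G)$ be its minimum cut. For a partition $\mathcal P$ of the vertices into at least two blocks, let $w(\mathcal P)$ be the number, or total weight, of edges joining different blocks, and put

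$$
\sigma(G)=\min_{\mathcal P}\frac{w(\mathcal P)}{|\mathcal P|-1}.
$$

By the theorem of Tutte and Nash-Williams, a multigraph has $k$ edge-disjoint spanning trees if and only if $\sigma(G)\ge k$ [8].

Orient the edges arbitrarily. Put $d_{ie}=1$ if $e$ enters $i$, $d_{ie}=-1$ if it leaves $i$, and $d_{ie}=0$ if it is a loop or does not meet $i$. A *labeling* $u$ assigns to each edge a vector $u_e$ with $k$ entries from a field. We call $u$ *rigid on $H$* if the equations

$$
u_e\cdot(\alpha_a-\alpha_b)=0\quad\text{for all edges } e=ab \text{ inside } H
$$

force the vectors $\alpha_i$, $i\in H$, to be equal. This notion and its relation to spanning trees come from the theory of body-and-bar frameworks [9]. We call two labelings $u,v$ *balanced* if

$$
\sum_e d_{ie}\,u_ev_e^{\mathsf T}=0\quad\text{at every vertex } i. \tag{2}
$$

Balance will make each user's observables commute, like the self-orthogonality condition of stabilizer codes [7]. Rigidity will give privacy. The main step is to show that the two are compatible.

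**Lemma 1.** *Let $\lambda(G)\ge2k$. Over some finite field of characteristic $p$ there are balanced labelings $u,v$ that are both rigid on the complement of every set $T$ with $\sigma(G-T)\ge k$.*

*Proof.* We work over the algebraic closure $K$ of $\mathbb Z_p$, with the Zariski topology. Rigidity on $H$ says that a matrix depending linearly on $u$ has its largest possible rank $k(|H|-1)$, so it is an open condition. It can be met when $H$ carries $k$ edge-disjoint spanning trees, by labeling the $j$th tree with the $j$th unit vector. Call a balanced pair *good* if both labelings are rigid on the whole vertex set.

We first claim that if one good pair exists, then for any nonempty open sets $O,O'$ of labelings there is a good pair with $u\in O$ and $v\in O'$. Define the linear map $D_u$ by $(D_u\alpha)_e=u_e\cdot\sum_i d_{ie}\alpha_i$. Equation (2) says that each of the $k$ coordinates of $v$, viewed as a vector indexed by edges, lies in $\ker D_u^{\mathsf T}$. This kernel has the same dimension for all rigid $u$. The balanced pairs with $u$ rigid therefore form a vector bundle over a nonempty open subset of an affine space. This bundle is irreducible, so any two of its nonempty open subsets meet.

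The subset "$u\in O$" is nonempty, since we may take $v=0$. The subset "$v$ rigid" is nonempty by assumption. Hence there is a good pair with $u\in O$. In the same way the balanced pairs with $v$ rigid form an irreducible set. Its open subsets "$u$ rigid and in $O$" and "$v\in O'$" are nonempty, so they meet. This proves the claim.

Next we construct a good pair. By a theorem of Lovász [10], every $2k$-edge-connected multigraph is obtained from a single vertex by two operations. One adds an edge, possibly a loop. The other *pinches* $k$ edges, that is, subdivides each of them and identifies the $k$ new vertices into one vertex $z$.

A single vertex has a good pair trivially, and an added edge can be given zero labels. Before a pinch, we use the claim to choose a good pair for which the $u_e$ on the $k$ chosen edges form a basis of $K^k$, and so do the $v_e$. We then replace each chosen edge $a\to b$ by $a\to z\to b$ and give both halves the old labels. The sums (2) at old vertices are unchanged, and the terms at $z$ cancel in pairs. Adding the rigidity equations of two halves recovers the equation of the old edge, so all old vertices have a common value $\alpha$. Then $u_e\cdot(\alpha_z-\alpha)=0$ for a basis of vectors $u_e$, which gives $\alpha_z=\alpha$. The same holds for $v$, so the new pair is good.

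Finally, let $O=O'$ be the set of labelings that are rigid on the complement of every $T$ with $\sigma(G-T)\ge k$. It is a finite intersection of nonempty open sets, so the claim applies. The finitely many entries of the resulting pair lie in a finite subfield of $K$. ∎

Let $\mathbb F_q$ be this field or any finite extension of it, and let $\chi(a)=e^{2\pi i\,\mathrm{tr}(a)/p}$, where $\mathrm{tr}$ is the field trace. On a $q$-level system, put $X(a)|z\rangle=|z+a\rangle$ and $Z(b)|z\rangle=\chi(bz)|z\rangle$. For $\gamma=(\alpha,\beta)\in\mathbb F_q^{k}\times\mathbb F_q^{k}$, user $i$ has the operator

$$
W_i(\gamma)=\bigotimes_{e\ni i}X(u_e\cdot\alpha)\,Z(d_{ie}\,v_e\cdot\beta).
$$

The product $W_i(\gamma)W_i(\gamma')$ equals $W_i(\gamma+\gamma')$ times the phase $\chi\big(\sum_e d_{ie}(u_e\cdot\alpha')(v_e\cdot\beta)\big)$, and this phase is $1$ by Eq. (2). The operators of one user thus commute, and their joint eigenprojectors are

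$$
\Pi_i(r)=q^{-2k}\sum_\gamma\chi(-\gamma\cdot r)\,W_i(\gamma),\qquad r\in\mathbb F_q^{2k}.
$$

For inputs $x_i\in\mathbb F_q^{2k}$, which as a group is $\mathbb Z_p^L$ with $p^L=q^{2k}$, the protocol has three steps.

*Step 1.*—The ends of each edge share $|\Phi\rangle=q^{-1/2}\sum_z|z,z\rangle$. They can make this state exactly from $\lceil\log q\rceil$ Bell pairs [11], and the rounding is negligible for large $q$.

*Step 2.*—User $i$ measures $\{\Pi_i(r)\}$, obtains $r_i$, and announces $y_i=x_i+r_i$.

*Step 3.*—Everyone outputs $\sum_i y_i$.

On each edge, $\bigotimes_iW_i(\gamma)$ acts as $X(a)Z(-b)\otimes X(a)Z(b)$ for some $a,b$, and this fixes $|\Phi\rangle$. Hence $\chi(\gamma\cdot\sum_ir_i)=1$ for all $\gamma$. It follows that $\sum_ir_i=0$, so the output is always correct.

For privacy, let $\sigma(G-T)\ge k$. We assume only that the edges inside $H$ are in the state $|\Phi\rangle$. The other qudits of $H$ may be in any joint state with the coalition. If $\rho$ is the total state, the unnormalized state of the coalition after the honest announcements $y_i$ is

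$$
q^{-2k|H|}\sum_{(\gamma_i)_{i\in H}}\chi\Big(\sum_{i\in H}\gamma_i\cdot(x_i-y_i)\Big)\,\mathrm{Tr}_H\Big[\bigotimes_{i\in H}W_i(\gamma_i)\,\rho\Big]. \tag{3}
$$

An edge $e=ab$ inside $H$ contributes a factor zero unless $u_e\cdot(\alpha_a-\alpha_b)=0$ and $v_e\cdot(\beta_a-\beta_b)=0$. By rigidity, only the terms with all $\gamma_i$ equal survive. These depend on the inputs only through $\sum_{i\in H}x_i$, so privacy is perfect.

For a ring with $k=1$ and all labels equal to $1$, Step 2 is a Bell measurement. We then recover the entanglement-swapping mechanism behind Ref. [6], which we do not claim as new.

To apply the code to the access network with $1\le t<m$, we need $\sigma$ for the complete bipartite graph $K_{a,b}$. By symmetry, a uniformly random spanning tree contains each edge with probability $(a+b-1)/(ab)$. Every spanning tree has at least $|\mathcal P|-1$ edges between the blocks of $\mathcal P$. Hence $\sigma(K_{a,b})\ge ab/(a+b-1)$.

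Give each of the $m^2$ pairs of users $\mu=2m-t-1$ parallel edges, and take $k=m(m-t)$. Then $\lambda(G)=\mu m\ge2k$. If $T$ has $t_A$ members in $A$ and $t_B$ in $B$, with $t'=t_A+t_B\le t$, then

$$
\sigma(G-T)\ge\mu\,\frac{(m-t_A)(m-t_B)}{2m-t'-1}\ge\mu\,\frac{m(m-t')}{2m-t'-1}\ge k .
$$

The code therefore applies. Its cost $\mu m^2/(2k)$ is the first term of Eq. (1). The case $t=1$ also gives $c(0)\le m$.

The second term comes from the GHZ method [4]. We include a short verification suited to our privacy condition. Along a spanning tree, the users fuse pairs into $L+n\ell$ GHZ states of dimension $p$, with $\ell=\lceil\sqrt L\rceil$. Asymptotically this costs $n-1$ Bell pairs per bit. Write $z_i\in\mathbb Z_p^{L+n\ell}$ for the computational-basis value of user $i$'s qudits.

After the fusion, each user announces $\ell$ uniformly random vectors. Every user measures and announces $h\cdot z_i$ for all $n\ell$ vectors $h$, and the protocol aborts unless the reports agree. A fixed public rule then selects independent vectors $g_1,\dots,g_L$ orthogonal to every $h$. User $i$ measures the commuting shifts $X(g_1),\dots,X(g_L)$, obtains $r_i\in\mathbb Z_p^L$, and announces $x_i+r_i$. In an honest run the test passes and each $X(g_j)^{\otimes n}$ fixes the state, so $\sum_ir_i=0$.

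Under any attack, the test measurements of the honest users are diagonal in the $z_i$. Two unequal honest values survive the $\ell$ vectors of an honest user with probability $p^{-\ell}$. By the gentle measurement lemma, the unnormalized accepted state is within $O(p^{-\ell/2})$ of one supported on the subspace where all honest $z_i$ agree. A product of shifts that are not all equal has no matrix elements within this subspace. The expansion (3) thus again depends only on the honest sum. An abort reveals nothing, because the inputs have not yet been used. Hence $c(t)\le2m-1$ for every $t$.

We now turn to the lower bound. As in impossibility proofs for two-party computation [12], we run an arbitrary protocol coherently. Each input register starts in the uniform superposition and controls its owner's operations. Each node keeps everything it would have discarded, so there is one Kraus operator for each announced value. Given the transcript, the state of all nodes is then pure.

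Let $S(Q)$ be the entropy of a set $Q$ of nodes in this state, averaged over transcripts. Entropies involving inputs refer to measuring those input registers, and are also conditioned on the transcript. We write $a\gtrsim b$ for $a\ge b-O(\varepsilon R+1)$, with a constant that depends only on the number of nodes.

Measuring the inputs of $H$ reproduces a run in which they are uniformly random, and coherent behavior is a strategy open to any coalition $T$. Therefore

$$
S(x_i\,|\,\text{other inputs})\lesssim0,\qquad S(x_H\,|\,T)\gtrsim(|H|-1)R. \tag{4}
$$

The first relation is Fano's inequality. For the second, privacy puts the state within $\varepsilon$ of one in which $T$ and the transcript depend only on the honest sum. In that state the conditional entropy is at least $(|H|-1)R$, and the continuity bound for conditional entropy [13] transfers this to the actual state.

The next lemma compares entropy losses, in the spirit of Ref. [14].

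**Lemma 2.**

*(a) At the end of the protocol, $S(P)\gtrsim R$ whenever $P$ and its complement both contain a user. This also holds if some nodes are relays without inputs.*

*(b) At the end of the protocol, $\sum_{i\in H}S(i)-S(H)\gtrsim(|H|-1)R$ for the complement $H$ of any allowed coalition.*

*(c) For any set $P$, no announcement increases $S(P)$ or $\sum_iS(i)-S(P)$, where the sum runs over all nodes. No announcement by a member of $H$ increases $\sum_{i\in H}S(i)-S(H)$.*

*Proof.* (a) Suppose that $P$ contains $j$ of the $n$ users, and let $P'$ be its complement. By Eq. (4) with $T$ empty, the mutual information between $x_P$ and $x_{P'}$ is

$$
S(x_Px_{P'})-S(x_P|x_{P'})-S(x_{P'}|x_P)\gtrsim(n-1)R-(j-1)R-(n-j-1)R=R .
$$

By Holevo's bound it is at most $S(P)$.

(b) In a pure state, dephasing the input registers of a set $Q$ raises $S(Q)$ by $S(x_Q\,|\,\text{nodes outside }Q)$. Subadditivity for the dephased state of $H$ then gives

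$$
S(H)+S(x_H|T)\le\sum_{i\in H}\big[S(i)+S(x_i\,|\,\text{nodes other than } i)\big].
$$

The other nodes can measure their own inputs, so Eq. (4) completes the argument.

(c) Let node $j$ make an announcement. If $j\notin Q$, then $S(Q)$ drops by the Holevo information between the announcement and $Q$. This is nonnegative and grows with $Q$. By purity, $S(P)$ is the entropy of whichever of $P$ and its complement excludes $j$, and $S(j)$ is the entropy of all nodes other than $j$. Thus no entropy rises, and $S(j)$ drops at least as much as any $S(P)$. All three statements follow. ∎

To complete the proof of Theorem 1, let $\bar S=\frac1n\sum_iS(i)$ at the end of the protocol. All entropies start at zero. Each delivered pair raises $\sum_iS(i)$ by $2$ and $S(A)$ by $1$, whatever the switch setting. Parts (a) and (c) therefore give

$$
R\lesssim\bar S\le N/m,\qquad S(A)=S(B)\ge n\bar S-N. \tag{5}
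$$

The first relation proves $c(0)\ge m$.

Now let $1\le t\le m$ and $\theta=(t-1)/(m-1)$. Choose a side at random, and then a random set $T$ of $t$ users on that side. By strong subadditivity, the mean entropy of a $j$-element subset of one side is concave in $j$. Interpolating between $j=1$ and $j=m$ shows that the mean of $S(T)$ is at least $(1-\theta)\bar S+\theta S(A)$. The mean of $\sum_{i\in H}S(i)$ is $(n-t)\bar S$, and $S(H)=S(T)$. Averaging part (b) and using Eq. (5), we obtain

$$
(n-t-1)R\lesssim\kappa\,\bar S+\theta N,\qquad \kappa=n-t-1-\theta(n-1). \tag{6}
$$

If $\kappa\ge0$, which requires $t<m$, we insert $\bar S\le N/m$. Since $\kappa+\theta m=n-2t$, this gives

$$
N\gtrsim\frac{m(2m-t-1)}{2(m-t)}\,R .
$$

If $\kappa<0$, then $\theta>0$, and we insert $\bar S\gtrsim R$. This gives $\theta(n-1)R\lesssim\theta N$, that is, $N\gtrsim(2m-1)R$. The second case includes $t=m$, and $c(t)$ is nondecreasing in $t$. Dividing by $R$ and taking the limit proves Theorem 1. ∎

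For comparison, consider protocols that turn each pair into one key bit and then proceed classically. The usual counting argument (compare Ref. [3]) runs as follows. Fix a passive coalition $T$ and a partition $\mathcal P$ of $H$, and keep one random input in each block. Given the coalition's view and the keys between blocks, these inputs are independent and their sum is known, so each of them is determined. The keys between blocks must therefore contain at least $(|\mathcal P|-1)R$ bits, up to the error terms above. On the access network, averaging over coalitions on one side gives a cost of at least $m(2m-t-1)/(m-t)$. This is twice the first term of Eq. (1).

Table I lists the values for the network size of Ref. [1]. For the four users of that demonstration, the optimum is $2$ pairs per bit without collusion and $3$ with two colluders. The ring of keys uses $4$ and does not withstand two colluders.

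**Table I.** Bell pairs per bit of the sum in the $8\times8$ access network.

| Colluders $t$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | $\ge8$ |
|---|---|---|---|---|---|---|---|---|---|
| Pairwise keys, at least | 15 | 16 | 52/3 | 96/5 | 22 | 80/3 | 36 | 64 | impossible |
| GHZ states | 15 | 15 | 15 | 15 | 15 | 15 | 15 | 15 | 15 |
| Optimum (Theorem 1) | 8 | 8 | 26/3 | 48/5 | 11 | 40/3 | 15 | 15 | 15 |

The code also settles two questions about general networks. Let link $e$ of a graph $G$ supply $w_e$ ebits per time slot. This means that after $M$ slots its ends hold a maximally entangled pair of any chosen dimension up to $2^{Mw_e}$. The capacity is the largest asymptotic value of $R/M$ at vanishing error. We call a protocol *one-round* if each user makes a single announcement that does not depend on those of the others.

**Theorem 2.** *Let every node be a user. Let $\mathcal T$ be any family of allowed coalitions that contains the empty set and in which each coalition leaves at least two honest users. The one-round capacity is*

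$$
\min\Big\{\lambda(G),\ 2\min_{T\in\mathcal T}\sigma(G-T)\Big\},
$$

*and it is approached with zero error.*

*Proof.* Let $r$ be smaller than this value. For a large integer $J$, replace each link by $\lfloor Jw_e\rfloor$ parallel edges and put $k=\lfloor Jr/2\rfloor$. This multigraph has $\lambda\ge2k$, and has $\sigma\ge k$ after the removal of any $T\in\mathcal T$. The code sums $2k\log q$ bits in $\lceil J\log q\rceil$ slots, so its rate approaches $r$.

Conversely, parts (a) and (c) of Lemma 2 give $R\lesssim M\lambda(G)$. Next fix $T\in\mathcal T$ and a partition $\mathcal P$ of $H$. Merge each block into one user and set all but one of its inputs to zero. Stop the coherent run after the honest announcements, with $T$ yet to act. The proof of part (b) still applies. Indeed, privacy covers a coalition that merely stores its systems, and the nodes other than $i$ can finish the protocol and so learn $x_i$. The quantity $\sum_{i\in H}S(i)-S(H)$ starts at no more than $2Mw(\mathcal P)$, and by part (c) it has not increased. Hence $(|\mathcal P|-1)R\lesssim2Mw(\mathcal P)$. ∎

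**Theorem 3.** *Let the nodes be users and relays, and let a coalition consist of any relays and at most one user. The capacity over all protocols equals the least weight of a cut that separates two users.*

*Proof.* The upper bound follows from parts (a) and (c) of Lemma 2.

For achievability, let $r$ be smaller than the least cut weight. Replace each link by $2\lfloor Jw_e/2\rfloor$ parallel edges and put $k=\lfloor Jr/2\rfloor$. For large $J$, any two users are joined by $2k$ edge-disjoint paths. Attach to each user a new copy of itself by $2k$ edges, which represent local operations. All degrees are even.

In a multigraph with even degrees, the edges at any vertex can be paired so that replacing each pair $az,zb$ by an edge $ab$ preserves the edge connectivity between every two other vertices [10,15]. We apply this to each original vertex in turn, discarding loops. Such degree reduction is familiar from network design [16]. It leaves a $2k$-regular, $2k$-edge-connected multigraph $G'$ on the copies, whose edges correspond to edge-disjoint routes in the original multigraph.

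Since every block of a partition has at least $2k$ outgoing edges, $\sigma(G')\ge k$. If one user is removed, a partition of the others into $j$ blocks is crossed by at least $(2kj-2k)/2=k(j-1)$ edges. So $\sigma(G'-i)\ge k$ for every user $i$. With only two users, privacy against one of them is vacuous.

The nodes create the pairs of $G'$ by entanglement swapping along the routes. The two ends of each route then run the purity test of Barnum *et al.* [17]. This test consumes a vanishing fraction of the pairs and always accepts ideal pairs. For any input state, the probability that it accepts and leaves a state orthogonal to the ideal one tends to zero. The protocol aborts if any test fails. Otherwise, up to a vanishing error, the edges between honest users are ideal, which is all that Eq. (3) requires. Running the code on $G'$ gives a rate that approaches $2k/J$, and hence $r$. ∎

Adding the inputs of all users is thus no slower than distributing a key between the worst-connected two of them. On the Petersen graph with unit links, for example, the capacity is $3$. Pairwise keys and GHZ states give at most $\sigma=5/3$. Bell-measurement rings formed by swapping give at most $30/11$, because each yields two bits and a closed walk through all ten nodes uses at least $11$ of the $15$ links.

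Theorem 3 also covers pure-loss fibers of transmissivity $\eta_e$, on which entanglement can be distilled at the rate $w_e=-\log(1-\eta_e)$ [18]. A secure sum gives any two users a secret key if they choose random inputs and the others choose zero. The key rate is bounded by the minimum cut with these weights [18], so that cut is again the capacity.

The restriction to one dishonest user cannot be removed in general, since Theorem 1 gives $c(2)>c(1)$. The source and switches of an access network, however, need not be trusted, because the purity test certifies the delivered pairs at negligible cost. What remains open is the capacity of general graphs when several users collude and interaction is allowed. The optimal protocols also require quantum memory and joint Clifford operations on distilled pairs, and our construction gives no useful bound on the field size. Small explicit labelings would be the next step toward implementing them in a network like that of Ref. [1].

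---

[1] X.-Y. Chang, D.-L. Deng, X.-X. Yuan, P.-Y. Hou, Y.-Y. Huang, and L.-M. Duan, arXiv:1508.00988.

[2] B. Chor and E. Kushilevitz, Inf. Process. Lett. **45**, 205 (1993).

[3] Y. Zhao and H. Sun, arXiv:2205.08458.

[4] M. Hayashi and T. Koshiba, arXiv:1910.05976.

[5] H. Sun, arXiv:2611.32886; S. Shekhar and D. Elkouss, arXiv:2611.37558; M. Ishihara, W. Roga, and M. Takeoka, arXiv:2611.38674.

[6] C. Zhang, M. Razavi, Z. Sun, Q. Huang, and H. Situ, arXiv:1907.04438.

[7] Y. Yao and S. A. Jafar, arXiv:2305.03122; M. Allaix, Y. Lu, Y. Yao, T. Pllaha, C. Hollanti, and S. A. Jafar, arXiv:2304.07561.

[8] W. T. Tutte, J. London Math. Soc. **36**, 221 (1961); C. St. J. A. Nash-Williams, *ibid.* **36**, 445 (1961).

[9] T.-S. Tay, J. Combin. Theory Ser. B **36**, 95 (1984); W. Whiteley, SIAM J. Discrete Math. **1**, 237 (1988).

[10] L. Lovász, *Combinatorial Problems and Exercises* (North-Holland, 1979), Chap. 6; see also E. R. Kovács and L. A. Végh, RIMS Kôkyûroku Bessatsu **B23**, 147 (2010).

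[11] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).

[12] H.-K. Lo, Phys. Rev. A **56**, 1154 (1997).

[13] A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[14] N. Linden, S. Popescu, B. Schumacher, and M. Westmoreland, arXiv:quant-ph/9912039; I. Csiszár and P. Narayan, IEEE Trans. Inf. Theory **50**, 3047 (2004).

[15] W. Mader, Ann. Discrete Math. **3**, 145 (1978).

[16] M. X. Goemans and D. J. Bertsimas, Math. Program. **60**, 145 (1993).

[17] H. Barnum, C. Crépeau, D. Gottesman, A. Smith, and A. Tapp, arXiv:quant-ph/0205128.

[18] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. **8**, 15043 (2017); S. Pirandola, Commun. Phys. **2**, 51 (2019).
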